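# Dark boson reabsorption and the temperature of old neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter (DM) captured by a neutron star (NS) can annihilate into a pair of dark bosons $V$. Existing analyses count these bosons as heat only if they decay before reaching the surface. We show that the star also absorbs them, at the same order in the mixing and often much faster. For kinetic mixing $\varepsilon_\gamma$ and boson momentum $k$, we prove that a layer of scale height $H$ in which the photon's effective mass rises to $m_V$ has optical depth $\tau\ge(\pi/2)\varepsilon_\gamma^2m_V^2H/k$, provided the photon self-energy grows no faster than the density. The constant is optimal, no cross section enters, and the damping may be arbitrarily strong. In a standard model of the outer crust, absorption of a 1 MeV boson exceeds its decay by more than eight orders of magnitude. For $m_V=30$–$100$ MeV and DM masses of $0.5$–$1$ GeV, photonuclear data give an estimated enhancement of 27–170. The DM-induced luminosity rises by up to a factor 2.8, and signals from escaping bosons are exponentially suppressed. The effect of $V$–$Z$ mass mixing is also discussed.

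## I. Introduction

An old, isolated NS is a calorimeter for DM. Captured particles release their kinetic energy in the star, and their annihilation can release their rest mass as well [1–3]. The capture side of this problem has been refined to include charged and relativistic targets [4,5], collective effects [6] and thermalization [7].

Lin and Lin [8] computed the NS temperature for a Dirac fermion $\chi$ coupled to a massive $U(1)_X$ boson $V$, with kinetic mixing $\varepsilon_\gamma$ and $V$–$Z$ mass mixing $\varepsilon_Z$. For $m_V\ll m_Z$ the interactions are

$$
\mathcal L_{\rm int}=g_dV_\mu\bar\chi\gamma^\mu\chi+eV_\mu\sum_f\bar f\gamma^\mu(a_f+b_f\gamma^5)f, \tag{1}
$$

$$
a_f=Q\varepsilon_\gamma+\frac{I_3-2Q\sin^2\theta_W}{\sin2\theta_W}\,\varepsilon_Z,\qquad b_f=-\frac{I_3}{\sin 2\theta_W}\,\varepsilon_Z .
$$

Their central finding is that $\chi\bar\chi\to2V$ heats the star when $V$ decays inside it. For a star of radius $R_0$ and a vacuum decay length $\ell_{\rm dec}$, the retained fraction is

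$$
F_{\rm dec}=1-e^{-\tau_{\rm dec}},\qquad \tau_{\rm dec}=R_0/\ell_{\rm dec}. \tag{2}
$$

They neglect the interaction of $V$ with stellar matter because elastic scattering is of fourth order in the mixing. Searches for mediators escaping from NSs also rely on the decay length [9–11], and Ref. [11] explicitly neglects attenuation.

A boson can, however, be destroyed at a single mixing vertex, as in $VN\to\pi N$ or pair creation on a nucleus. These rates are of second order, like the decay.

Several related results are known. The in-medium rate formula is standard [12] and has been used for reabsorption in supernovae [13]. Mediator energy loss in white dwarfs was studied in Ref. [14]. Pospelov and Roychowdhury [15] recently computed annihilation through a virtual dark photon absorbed by NS matter, for $m_V>m_\chi$. A narrow crossing between $m_V$ and the plasma mass is described by the Landau–Zener formula [16], and Akulin and Schleich [17] showed that constant damping does not change the survival probability at a linear crossing.

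The last two results do not cover energetic bosons in a NS crust. There the damping varies as fast as the plasma mass and can be large enough to erase the resonance.

In this paper we treat $m_V<m_\chi$ and replace Eq. (2) by the fraction retained in matter. Our main result is a lower bound on the optical depth that holds for any strength of the damping. To our knowledge, this bound and its application to NS heating are new.

As in Ref. [8], we take $M_0=1.4M_\odot$ and $R_0=12$ km. We write $\alpha_\chi=g_d^2/4\pi$ and use $\hbar=c=k_B=1$. Unless stated otherwise, $\varepsilon_Z=0$.

## II. Energy balance and NS temperature

Let $C$ be the total capture rate of $\chi$ and $\bar\chi$. Let $B=|g_{tt}|$, with values $B_c$ at the center and $B_s$ at the surface. We assume that DM settles at the center and that annihilation balances capture [7,8].

Each captured particle brings an energy $m_\chi$, measured at infinity. It releases $(1-\sqrt{B_c})m_\chi$ while settling, and the rest goes into dark bosons. If a fraction $F$ of these is retained, the luminosity and surface temperature obey

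$$
4\pi R_0^2B_s\sigma_{\rm SB}T_s^4=L_\infty=Cm_\chi\left[1-\sqrt{B_c}\,(1-F)\right]. \tag{3}
$$

We neglect secondary neutrinos from the showers.

We use the Tolman VII interior, whose density is parabolic and which approximates realistic stars well [18]. It gives $\sqrt{B_c}=0.64$ and $\sqrt{B_s}=0.81$. A light boson therefore reaches the crust with momentum $k=0.79\,m_\chi$.

All temperature ratios below are independent of $C$. For $\varepsilon_Z=0$, capture proceeds on charged particles [4–6]. As an order of magnitude,

$$
\sigma_{\chi p}\sim \frac{4\pi\alpha\alpha_\chi\varepsilon_\gamma^2}{v^2m_V^2}\sim10^{-26}\,\alpha_\chi\varepsilon_\gamma^2\ {\rm cm^2}
$$

for GeV-scale DM with speed $v\simeq0.7$ and $m_V=100$ MeV. Capture then saturates for $\alpha_\chi\varepsilon_\gamma^2\gtrsim10^{-17}$.

## III. Absorption of dark boson

The bosons from $s$-wave annihilation are transverse and move radially. Write the transverse photon self-energy, evaluated at the four-momentum of $V$, as $\Pi=P-iW$ with $W>0$. Let $z$ be the proper depth below the surface. To second order in the mixing [12],

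$$
F=1-e^{-\tau},\qquad \tau=\int\kappa\,dz,\qquad 
\kappa=\frac{\varepsilon_\gamma^2m_V^4}{k}\,\frac{W}{(m_V^2-P)^2+W^2}. \tag{4}
$$

Appendix A gives the derivation and its range of validity. In vacuum, well above the electron threshold and below the muon threshold, $W=\alpha m_V^2/3$ and Eq. (4) reduces to Eq. (2).

The attenuation coefficient $\kappa$ is small both when $W$ is small and when it is large. A lower bound on the photon cross section therefore gives no lower bound on $\kappa$. The useful quantity is instead the phase

$$
\theta=\arg(m_V^2-\Pi)\in(0,\pi).
$$

Suppose that, on an interval $z_0<z<z_1$, there is a length $H(z)>0$ such that

$$
P\le m_V^2,\qquad \frac{dP}{dz}\le\frac PH,\qquad \frac{dW}{dz}\le\frac WH . \tag{5}
$$

If $H$ is the scale height of the baryon density $n$, the last two conditions say that $P/n$ and $W/n$ do not increase inward. We prove in Appendix B that

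$$
\tau\ \ge\ \varepsilon_\gamma^2m_V^2\int_{z_0}^{z_1}\frac Hk\,\frac{d\theta}{dz}\,dz . \tag{6}
$$

Between the outside, where $\Pi$ is negligible, and the first depth at which $P=m_V^2$, the phase turns by $\pi/2$. Hence

$$
\boxed{\ \tau\ \ge\ \frac\pi2\,\varepsilon_\gamma^2\,m_V^2\,\min\frac Hk\ } \tag{7}
$$

with the minimum taken over that layer.

Equation (7) contains no cross section and no factor of $\alpha$, and it applies to a boson that is stable in vacuum. The constant $\pi/2$ cannot be increased. The bound is also close to the true value: for the three NS self-energies of Sec. IV A, with nonnegative real parts, an exponential layer at fixed $k$ satisfies

$$
\frac\pi2\ \le\ \frac{k\,\tau}{\varepsilon_\gamma^2m_V^2H}\ \le\ \frac{3\pi}2 \tag{8}
$$

whatever their magnitudes. The upper end is the Landau–Zener value for a degenerate plasma, and the lower end is the value for a pure absorber.

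## IV. Implication of absorption on NS temperature

### A. Case for $m_V\lesssim1$ MeV

For these masses the phase turns in the outer crust, so the equation of state of the core does not enter the bound. We model the crust as ultrarelativistic degenerate electrons and uncorrelated nuclei of fixed composition, with $Z/A=0.4$.

Hydrostatic equilibrium gives $d\mu_e/dz=(A/Z)m_ug$. Here $\mu_e$ is the electron chemical potential, $m_u$ is the atomic mass unit, and $g=0.0177\ {\rm km^{-1}}$ is the surface gravity. Thus

$$
z=24.2\ {\rm m}\,\frac{\mu_e}{\rm MeV},\qquad n\propto z^3,\qquad H=\frac z3, \tag{9}
$$

down to neutron drip at $\mu_e\simeq26$ MeV [19]. The momentum $k$ changes by about 1% across this layer, and we hold it fixed.

The self-energy has three main contributions,

$$
\Pi=\frac{2\alpha}{\pi}\mu_e^2+\frac{3\alpha}{8}(1-i)\sqrt{\hat qk}-4\pi nf(k). \tag{10}
$$

- The first is the squared plasma mass [20].
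- The second is pair creation in the Landau–Pomeranchuk–Migdal (LPM) regime [21]. Here $\hat q=8\pi\alpha^2ZLn_e$, where $n_e$ is the electron density and $L$ is a Coulomb logarithm.
- The third is photonuclear. The forward amplitude per nucleon $f$ satisfies ${\rm Im}f=k\sigma/4\pi$, with $\sigma$ the absorption cross section.

These terms scale as $n^{2/3}$, $n^{1/2}$ and $n$. The growth conditions in Eq. (5) therefore hold, for either sign of ${\rm Re}f$.

Let $z_*$ be any depth at which the moduli of the three terms add up to at most $m_V^2$. If $P$ reaches $m_V^2$ within the outer crust, Eq. (6) yields (Appendix B)

$$
\boxed{\ \tau\ \ge\ \frac{\sqrt\pi\,\Gamma(5/6)}{6\,\Gamma(4/3)}\,\frac{\varepsilon_\gamma^2m_V^2z_*}{k}=0.373\,\frac{\varepsilon_\gamma^2m_V^2z_*}{k}\ } \tag{11}
$$

Only upper limits on the cross sections are needed to choose $z_*$, and raising them makes the bound more conservative. We take $ZL\le200$ and $4\pi|f|/k\le600\ \mu$b, which exceeds the nuclear cross section per nucleon at the $\Delta$ peak [22]. The sum of moduli is then at most

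$$
4.65\times10^{-3}\mu_e^2+3.68\times10^{-4}\sqrt{k\mu_e^3}+1.30\times10^{-7}\,{\rm MeV^{-2}}\,k\mu_e^3 . \tag{12}
$$

Table I gives the result for $m_V=1$ MeV. Appendix C checks that $P$ reaches $m_V^2$ at these points.

**Table I.** Crust opacity for $m_V=1$ MeV, from Eqs. (9), (11) and (12).

| $m_\chi$ (GeV) | $\mu_e(z_*)$ (MeV) | $z_*$ (m) | Lower bound on $\tau/\varepsilon_\gamma^2$ | $\varepsilon_\gamma$ sufficient for $\tau\ge1$ |
|---|---|---|---|---|
| 0.1 | 13.2 | 319 | $7.6\times10^{12}$ | $3.7\times10^{-7}$ |
| 1 | 10.5 | 254 | $6.0\times10^{11}$ | $1.3\times10^{-6}$ |
| 10 | 6.4 | 155 | $3.7\times10^{10}$ | $5.2\times10^{-6}$ |
| 100 | 3.2 | 77 | $1.8\times10^{9}$ | $2.4\times10^{-5}$ |

Because $m_V<2m_e$, the prescription of Ref. [8] gives no annihilation heating at any of these points.

Including $V\to3\gamma$ changes little. Its width at this mass is $2.9\times10^{-14}\varepsilon_\gamma^2$ MeV in the Euler–Heisenberg limit, enhanced by up to about two orders of magnitude near threshold [11,23]. Equation (11) exceeds the corresponding $\tau_{\rm dec}$ by more than $10^8$.

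With mass mixing there is a contribution that the medium cannot screen. In the massless-electron limit, the axial coupling gives $\kappa\ge b_e^2W_{\rm pair}/k$, where $W_{\rm pair}=(3\alpha/8)\sqrt{\hat qk}$ (Appendix A). We use $b_e^2=0.35\,\varepsilon_Z^2$ and integrate $W_{\rm pair}\propto z^{3/2}$ down to neutron drip. For $k\gg\mu_e$ this gives

$$
\tau\gtrsim2\times10^{11}\,\varepsilon_Z^2\left(\frac{ZL}{50}\right)^{1/2}\left(\frac{\rm GeV}{k}\right)^{1/2}. \tag{13}
$$

This contribution is independent of $\varepsilon_\gamma$ and does not vanish as $m_V\to0$.

### B. Case for $m_V\gtrsim30$ MeV

For heavier bosons and GeV-scale DM, absorption is spread over the core. The following numbers are estimates, because they extrapolate laboratory data to about three times nuclear density.

The measured photoabsorption cross section per nucleon exceeds $100\ \mu$b between 0.3 and 1.2 GeV and depends weakly on the nucleus [22]. We set $W=kn\sigma$ with $\sigma=100\ \mu$b. For the density we take $n=n_c(1-r^2/R_0^2)$ with $n_c=0.5\ {\rm fm^{-3}}$.

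We also set $P=0$, which underestimates $\kappa$ whenever $0\le P\le2m_V^2$. The proton dispersion analysis [24] supports this range. Above the $\Delta$ peak, ${\rm Re}f$ is negative and of order $10\ \mu{\rm b\,GeV}$, so $0<P\lesssim1.5\times10^3\ {\rm MeV^2}$ at the center.

Using the central momentum and the coordinate length also underestimates $\tau$. With these choices, Eq. (4) integrates to

$$
\tau=\frac{\varepsilon_\gamma^2m_V^2R_0}{k}\,J(s),\qquad s=\frac{kn_c\sigma}{m_V^2}, \tag{14}
$$

$$
J(s)={\rm Im}\int_0^1\frac{dx}{1-is(1-x^2)}={\rm Im}\,\frac{\arcsin\sqrt{is}}{\sqrt{is(1-is)}}=\frac23s-\frac{16}{35}s^3+\dots
$$

Below the muon threshold $\tau_{\rm dec}=\alpha\varepsilon_\gamma^2m_V^2R_0/3k$. The ratio is therefore independent of the mixing:

$$
\frac{\tau}{\tau_{\rm dec}}=\frac3\alpha\,J(s). \tag{15}
$$

**Table II.** Absorption compared with decay. The first two rows lie on the line $m_V=0.1\,m_\chi$ studied in Ref. [8].

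| $m_\chi$ (GeV) | $m_V$ (MeV) | $s$ | $J$ | $\tau/\tau_{\rm dec}$ | $\varepsilon_\gamma$ at $\tau_{\rm dec}=1$ | $\varepsilon_\gamma$ at $\tau=1$ |
|---|---|---|---|---|---|---|
| 0.5 | 50 | 0.196 | 0.128 | 52 | $3.7\times10^{-8}$ | $5.1\times10^{-9}$ |
| 1 | 100 | 0.098 | 0.065 | 27 | $2.6\times10^{-8}$ | $5.0\times10^{-9}$ |
| 1 | 30 | 1.10 | 0.42 | 170 | $8.7\times10^{-8}$ | $6.6\times10^{-9}$ |

Annihilation heating thus begins at a mixing 5–13 times smaller than Eq. (2) predicts. Doubling $\sigma$ nearly doubles the ratio in the first two rows and changes the third by about 3%.

For pure mass mixing and $s\ll1$, screening is negligible. The helicity-averaged cross section on neutrons is then at least $0.30\,\varepsilon_Z^2\sigma$ (Appendix C), while the visible decay width carries the factor $a_e^2+b_e^2=0.35\,\varepsilon_Z^2$. At small optical depth, the gain over visible decays is therefore at least about $0.85$ times Eq. (15).

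## V. Detectability of the heat and of escaping bosons

At a fixed capture rate, Eq. (3) gives

$$
\frac{T_s}{T_s^{\rm dec}}=\left(\frac{1-0.64\,e^{-\tau}}{1-0.64\,e^{-\tau_{\rm dec}}}\right)^{1/4}, \tag{16}
$$

where $T_s^{\rm dec}$ is the prediction from decays alone. For $\tau_{\rm dec}\ll1\ll\tau$, the luminosity is 2.8 times larger and the temperature is 29% higher.

For the points in Table I, this regime spans several decades in $\varepsilon_\gamma$. The last row of Table II nearly reaches it: at $\varepsilon_\gamma=1.3\times10^{-8}$ we find $\tau=3.9$, $\tau_{\rm dec}=0.02$ and a temperature gain of 28%.

The peak blackbody flux density scales as $T_s^3$, and a background-limited exposure scales as the inverse square of the flux [2,8]. At equal telescope sensitivity, the required exposure falls by up to a factor 4.6.

The escaping flux is multiplied by $e^{-\tau}$. Reference [11] uses $m_V=1$ MeV and $\varepsilon_\gamma=10^{-4}$ as a benchmark for three-photon decays outside celestial bodies. At the four DM masses of Table I, this benchmark has $\tau\ge18$, so fewer than $10^{-7}$ of the bosons leave a NS. The NS limits in that work involve TeV masses and a range of mixings, and we do not claim that they are removed.

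## VI. Summary and outlook

The vacuum decay length does not determine how much annihilation energy a NS retains. A light kinetically mixed boson must cross the layer in which screening switches off. Under the growth conditions of Eq. (5), that layer has a minimum opacity set by its scale height. This gives annihilation heating below the $e^+e^-$ threshold. For heavier bosons and GeV-scale DM, photonuclear absorption dominates decay by one to two orders of magnitude.

Equations (6)–(8) and (11) follow exactly from Eq. (4) under their stated hypotheses. Table I and Eq. (13) also rely on the crust model of Sec. IV A, which omits lattice correlations and steps in composition. Table II relies on extrapolated photonuclear data.

We have not evaluated the range $2\lesssim m_V/{\rm MeV}\lesssim30$, which requires a model of the inner crust. Nor have we evaluated core absorption far above 1 GeV, where shadowing matters. The benchmark couplings overlap regions constrained by supernovae, beam dumps and cosmology, and a combined parameter scan remains to be done.

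## Appendix A: Dark boson propagation in matter

A pair of dark bosons is even under dark charge conjugation, so an $s$-wave $\chi\bar\chi$ pair annihilates from the $^1S_0$ state. The amplitude is proportional to $\mathbf k\cdot(\mathbf e_1\times\mathbf e_2)$, where $\mathbf e_{1,2}$ are the polarization vectors. Both bosons are therefore transverse.

For each helicity, let $\hat\Pi$ be the self-energy matrix in the basis $(A,V)$, with $\Pi_{AA}=\Pi$. The modes of four-momentum $K$ satisfy

$$
(K^2-\Pi)(K^2-m_V^2-\Pi_{VV})=\Pi_{VA}\Pi_{AV}.
$$

To second order in the mixing, the dark mode has $K^2=m_V^2+\Sigma$, with

$$
\Sigma=\Pi_{VV}+\Pi_{VA}\,\xi,\qquad \xi=\frac{\Pi_{AV}}{m_V^2-\Pi}. \tag{A1}
$$

Its intensity decreases at the rate $\kappa=-{\rm Im}\,\Sigma/k$ per unit length.

For $v=(\xi,1)^T$ we have $\hat\Pi v=(m_V^2\xi,\Sigma)^T$, and hence $v^\dagger\hat\Pi v=m_V^2|\xi|^2+\Sigma$. Taking the imaginary part and using the optical theorem gives

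$$
k\kappa=-{\rm Im}\,(v^\dagger\hat\Pi v)=\sum_X\left|\xi\mathcal M_{\gamma\to X}+\mathcal M_{V\to X}\right|^2. \tag{A2}
$$

The sum includes phase space and occupation factors, and is normalized so that $\sum_X|\mathcal M_{\gamma\to X}|^2=W$.

For kinetic mixing, $\mathcal M_{V\to X}=\varepsilon_\gamma\mathcal M_{\gamma\to X}$ and $\Pi_{AV}=\varepsilon_\gamma\Pi$. Then $\xi+\varepsilon_\gamma=\varepsilon_\gamma m_V^2/(m_V^2-\Pi)$, which gives Eq. (4).

For general mixing, keep only the $e^+e^-$ states in Eq. (A2). For massless electrons and $k\gg\mu_e$, the two chiralities are distinct final states of equal weight. In units of $e$, their couplings to the mode are $a_e-\xi\pm b_e$. Therefore

$$
k\kappa\ge\left(|a_e-\xi|^2+b_e^2\right)W_{\rm pair}\ge b_e^2W_{\rm pair} \tag{A3}
$$

for every value of $\xi$.

The expansion requires $|\xi|\ll1$. The local treatment requires $m_V^2-\Pi$ to change little over a length $k/|m_V^2-\Pi|$. Near $P=m_V^2$ this means $W^2H/(km_V^2)\gg1$. For Table I this parameter exceeds $10^7$, and $|\xi|\lesssim10^2\varepsilon_\gamma$.

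## Appendix B: Bounds on the optical depth

### 1. The phase inequality

Let primes denote $d/dz$. Since $m_V^2-\Pi=(m_V^2-P)+iW$,

$$
\theta'=\frac{(m_V^2-P)\,W'+WP'}{|m_V^2-\Pi|^2}.
$$

Both $m_V^2-P$ and $W$ are nonnegative, so Eq. (5) gives

$$
\theta'\le\frac{(m_V^2-P)W+WP}{H\,|m_V^2-\Pi|^2}
=\frac{m_V^2W}{H\,|m_V^2-\Pi|^2}
=\frac{k\kappa}{\varepsilon_\gamma^2m_V^2H}. \tag{B1}
$$

Multiplying by $\varepsilon_\gamma^2m_V^2H/k$ and integrating proves Eq. (6), because $\kappa\ge0$ on the rest of the path. Integrating Eq. (B1) directly, with $k/H$ replaced by its maximum, proves Eq. (7). The phase need not be monotonic.

To show that the constant is optimal, take $\Pi=(\delta-i)W_0e^{z/H}$ with $\delta>0$ and constant $H$ and $k$. Equation (B1) is then an equality at every depth. The phase runs from $0$ to $\pi/2+\arctan\delta$, so the entire medium has

$$
\tau=\left(\frac\pi2+\arctan\delta\right)\frac{\varepsilon_\gamma^2m_V^2H}{k}.
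$$

This approaches the bound as $\delta\to0$.

### 2. The outer crust

Let $z_1$ be the first depth at which $P=m_V^2$. Insert $H=z/3$ in Eq. (6) and integrate by parts, using $\theta(z_1)=\pi/2$:

$$
\frac{k\tau}{\varepsilon_\gamma^2m_V^2}\ge\frac13\int_0^{z_1}z\,\theta'\,dz=\frac13\int_0^{z_1}\left(\frac\pi2-\theta\right)dz. \tag{B2}
$$

The last integrand is nonnegative.

The terms of Eq. (10) scale as $z^2$, $z^{3/2}$ and $z^3$. For $z<z_*$ we therefore have $|\Pi|\le m_V^2(z/z_*)^{3/2}$, and in particular $z_1\ge z_*$.

The point $m_V^2-\Pi$ lies on a circle of radius $|\Pi|$ centered at $m_V^2$. The tangent to this circle from the origin gives $\theta\le\arcsin(|\Pi|/m_V^2)$. Restricting Eq. (B2) to $z<z_*$, we obtain

$$
\frac{k\tau}{\varepsilon_\gamma^2m_V^2}\ge\frac{z_*}3\int_0^1\arccos\!\left(y^{3/2}\right)dy
=\frac{z_*}3\int_0^{\pi/2}\cos^{2/3}t\,dt
=\frac{\sqrt\pi\,\Gamma(5/6)}{6\,\Gamma(4/3)}\,z_* .
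$$

This is Eq. (11).

For comparison, a pure absorber $\Pi=-im_V^2(z/z_*)^3$ has the exact coefficient $\int_0^\infty y^3dy/(1+y^6)=\pi/(3\sqrt3)=0.605$.

### 3. The upper bound for an exponential layer

Set $x=z/H$ and $w=\Pi^*/m_V^2$. With nonnegative real parts, Eq. (10) takes the form

$$
w(x)=a\,e^{2x/3}+b\,e^{i\pi/4}e^{x/2}+c\,e^{i\varphi}e^{x},\qquad a,b,c>0,\quad 0\le\varphi\le\frac\pi2 .
$$

Define $u=1/(1-w)$ and $I(y)=\int_{-\infty}^\infty{\rm Im}\,u(x+iy)\,dx$. The ratio in Eq. (8) is $I(0)$.

First let $\varphi<\pi/2$. At $x+iy$ the three terms have phases $2y/3$, $\pi/4+y/2$ and $\varphi+y$. For $0<y\le3\pi/2$, these lie in a subinterval of $(0,2\pi)$ of length at most $\varphi+\pi/2<\pi$. Their sum is therefore never a positive real number. On the real axis ${\rm Im}\,w>0$. Hence $u$ has no poles in the strip $0\le y\le3\pi/2$.

The same limit on the spread of the phases prevents cancellations in $w$. Thus $u\to1$ as $x\to-\infty$ and $u\to0$ as $x\to+\infty$, exponentially and uniformly in $y$. Cauchy's theorem on a long rectangle gives

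$$
I(0)=y+I(y).
$$

At $y=3\pi/2$ the phases are $\pi$, $\pi$ and $\varphi+3\pi/2$. Then ${\rm Im}\,w\le0$, so ${\rm Im}\,u\le0$ and $I(0)\le3\pi/2$.

Fatou's lemma extends this to $\varphi=\pi/2$. Together with Eq. (7), it proves Eq. (8).

## Appendix C: Self-energies in the star

### 1. Pair creation and multiple scattering

At leading logarithmic order in the LPM regime, the pair-creation rate is [21]

$$
\frac{d\Gamma}{dx}=\frac{\alpha}{2\pi}\left[x^2+(1-x)^2\right]\sqrt{\frac{\hat q}{x(1-x)k}},
$$

where $x$ is the electron's energy fraction. The integral over $x$ gives $W_{\rm pair}=k\Gamma=(3\alpha/8)\sqrt{\hat qk}$. The medium enters through an imaginary potential proportional to $-i\hat q$, so the full self-energy is proportional to $\sqrt{-i\hat q}$. This fixes the phase in Eq. (10).

This power law requires $W_{\rm pair}\gg\alpha m_e^2\simeq2\times10^{-3}\ {\rm MeV^2}$. For Table I the condition fails only at $z\ll z_*$. For much lighter bosons the transition to Bethe–Heitler absorption matters, and it can be covered as follows.

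Let the photon couple through a vector $|c\rangle$ to intermediate states with squared-mass operator $M^2>m_V^2$. In the eikonal description, these states feel a potential $-inS$ with $S\ge0$. With $G=(M^2-m_V^2)^{-1}$, their contribution to the medium self-energy is

$$
\Pi_{\rm ms}=\langle c|\,G-(G^{-1}-inS)^{-1}|c\rangle=\int d\nu(t)\,\frac{n^2t^2-int}{1+n^2t^2}. \tag{C1}
$$

Here $\nu$ is the positive spectral measure of $G^{1/2}SG^{1/2}$ in the vector $G^{1/2}|c\rangle$.

Differentiating under the integral gives $n\,dW_{\rm ms}/dn\le W_{\rm ms}$ and $n\,dP_{\rm ms}/dn\le2P_{\rm ms}$. If the other real parts are nonnegative, the growth conditions in Eq. (5) hold with $H$ equal to half the density scale height. Arbitrary multiple scattering of this form thus weakens Eq. (7) by at most a factor of two.

### 2. The condition that $P$ reaches $m_V^2$

At neutron drip the plasma term is $3.1\ {\rm MeV^2}$, and the pair term has a positive real part.

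For $k\le0.8$ GeV, Eq. (12) limits the nuclear term there to $1.9\ {\rm MeV^2}$ in modulus. Hence $P>1\ {\rm MeV^2}$ whatever its sign.

For the two higher energies in Table I we take ${\rm Re}f\le0$, as given by the Regge fit of Ref. [24]. The nuclear term then adds to $P$. Little depends on this sign, because $W$ is already several times $m_V^2$ at drip and the phase is close to $\pi/2$.

### 3. Hadronic absorption with mass mixing

We assume isospin symmetry and neglect strange quarks. Split the electromagnetic current into its isovector and isoscalar parts, $J^{\rm EM}=J_1+J_0$. By Eq. (1), the vector current coupled to $V$ is $c_1J_1+c_0J_0$, with

$$
c_1=\varepsilon_\gamma+\varepsilon_Z\cot2\theta_W,\qquad c_0=\varepsilon_\gamma-\varepsilon_Z\tan\theta_W .
$$

The photon cross sections on protons and neutrons have the form $\sigma_{p,n}=\sigma_1+\sigma_0\pm\sigma_\times$, with $\sigma_{0,1}\ge0$.

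Vector–axial interference cancels in the helicity average, and the squared axial amplitude is nonnegative. Thus

$$
\bar\sigma_{Vn}\ge c_1^2\sigma_1+c_0^2\sigma_0-c_0c_1\sigma_\times .
$$

For $\varepsilon_\gamma=0$ we have $c_1=0.64\,\varepsilon_Z$ and $c_0=-0.55\,\varepsilon_Z$, so

$$
\bar\sigma_{Vn}\ge\varepsilon_Z^2\left[0.30\,\frac{\sigma_p+\sigma_n}2+0.35\,\frac{\sigma_p-\sigma_n}2\right]. \tag{C2}
$$

Since $\sigma_p\gtrsim\sigma_n$ in the resonance region, this gives the estimate used in Sec. IV B.
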